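# A short proof of Rodier's theorem on the nonlinearity of Boolean functions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The nonlinearity of a Boolean function on $\mathbb F_2^m$ is its distance to the first-order Reed–Muller code. In coding theory, its largest value is the covering radius of that code. In cryptography, it measures how well the function resists affine approximation. It is determined by the largest Fourier coefficient of the function, called the spectral amplitude.

Rodier [9] proved that the spectral amplitude of almost every Boolean function has order $2^{m/2}\sqrt m$. The upper bound, also found by Olejár and Stanek [8] and by Carlet [3], is a union bound. The difficulty lies in the lower bound, because the Fourier coefficients are not independent. Rodier handled it by the method of Salem and Zygmund [11] for random polynomials, and later obtained the exact constant [10] by a method of Halász [6]. Litsyn and Shpunt [7] gave finer estimates. The simplest proof of the exact constant that we know of is due to Schmidt [12].

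We show here that the dependence between the coefficients need not be estimated at all. Count the coefficients whose modulus exceeds an even threshold, *counting a tie as one half*. The terms of this count turn out to be negatively correlated, in every dimension and for every such threshold. The variance of the count is therefore at most its mean, and Chebyshev's inequality finishes the proof. This gives Rodier's theorem with its error term and its whole range of parameters, and it gives the exact constant at no extra cost.

The proof occupies §4 and uses none of the results just cited. For completeness, §5 recovers the result of [9] on the $L_4$ norm.

## 2. Preliminaries

### 2.1. Spectral amplitude and nonlinearity

Throughout, $m\ge1$, $V_m=\mathbb F_2^m$, $q=2^m$ and $n=q/2$. We represent a Boolean function $g:V_m\to\mathbb F_2$ by $f=(-1)^g$. The group $V_m$ has $q$ characters $\chi(x)=(-1)^{v\cdot x}$, and two distinct characters agree at exactly $n$ points. Put
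$$\hat f(\chi)=\sum_{x\in V_m}f(x)\chi(x),\qquad \|\hat f\|_\infty=\max_\chi|\hat f(\chi)|.$$
The spectral amplitude of $g$ is $\|\hat f\|_\infty$, and its nonlinearity is $\frac12(q-\|\hat f\|_\infty)$.

### 2.2. Known results

Let $f$ be uniformly random. The main result of [9] (Theorems 4.1 and 4.2 there) consists of two inequalities. For $\kappa>0$,
$$P\Big(\|\hat f\|_\infty\ge\sqrt{2q(\kappa+\log q)}\Big)\le 2e^{-\kappa}.\tag{1}$$
For $0<\alpha<1$ and $0<\eta<1-\alpha^2$, there is a constant $B=B(\alpha,\eta)$ such that
$$P\bigg(\|\hat f\|_\infty>\Big(\frac\alpha2-\frac\eta\alpha-\alpha^3\frac{\log q}q\Big)\sqrt{q\log q}\bigg)>1-\frac B{q^\eta}.\tag{2}$$
We shall prove both, with the coefficient of $\sqrt{q\log q}$ in (2) raised to $\alpha\sqrt2$.

The proof of (2) in [9] bounds the exponential moments of one coefficient and of a pair of coefficients, applies the Paley–Zygmund inequality, and tunes the exponent. It stops at the constant $1/2$.

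Schmidt [12] reaches $\sqrt2$, following an idea of Alon, Litsyn and Shpunt [1]. He combines a joint exponential moment, a normal approximation of the binomial tail, and Bonferroni's inequality for a thinned family of characters. This shows that a large coefficient exists with a probability that is small, but not too small. McDiarmid's concentration inequality then turns this into a bound on the mean, and the bound on the mean into an almost sure statement. His method also treats Reed–Muller codes of higher order, which we do not.

Of these ingredients we keep only a bound for the binomial tail, in a cruder form that is proved below. The rest is replaced by Lemma 4.2 and Chebyshev's inequality.

The second moment method is of course standard in such problems; see [9, 11], and Bazzi [2] for a mean-square argument covering codes of dual distance at least 7. Our contribution is the exact inequality of Lemma 4.2, which we have not found in the literature. Its proof combines three classical devices:

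- the rotation by $45^\circ$ that turns two independent walks into a walk on $\mathbb Z^2$;
- the reflection principle [5, Ch. III];
- Chebyshev's inequality for oppositely monotone functions, as in the study of negative dependence for balls and bins [4].

## 3. The probability space

Embed $V_m$ in $V_{m+1}$ by appending a zero coordinate. As in [9], let $\Omega$ be the space of functions $f:\bigcup_mV_m\to\{\pm1\}$, with the probability $P$ that makes the values $f(x)$ independent uniform signs. The restriction $\pi_mf$ of $f$ to $V_m$ is uniformly distributed, and we write it simply as $f$ when $m$ is fixed. Expectation is denoted by $\mathcal E$.

Let $W_0=0,W_1,W_2,\dots$ be the simple random walk on $\mathbb Z$, so that $W_k$ is a sum of $k$ independent uniform signs. Every $\hat f(\chi)$ has the law of $W_q$.

## 4. Study of $\|\hat f\|_\infty$

We begin with the usual bounds for a binomial tail (see for instance [2, §2.2] for a similar lower bound). Their proof is included to keep the argument self-contained.

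**Lemma 4.1.** *Let $t\ge0$. Then $P(|W_q|\ge t)\le2e^{-t^2/(2q)}$. If moreover $u=t+2\sqrt q$ is less than $q$, then*
$$P(|W_q|>t)\ge\exp\Big(-\frac{u^2}{2(q-u)}\Big).$$

*Proof* — We have $\mathcal E(e^{\lambda W_q})=(\cosh\lambda)^q\le e^{q\lambda^2/2}$. Markov's inequality with $\lambda=t/q$, together with symmetry, gives the first bound.

For the second, the inequality $(1-\frac1{2i})^2\ge1-\frac1i$, used for $i\ge2$, gives
$$P(W_q=0)=\prod_{i=1}^n\Big(1-\frac1{2i}\Big)\ge\frac1{2\sqrt n}.$$
For an integer $j$ with $0<2j\le u$,
$$\frac{P(W_q=0)}{P(W_q=2j)}=\prod_{i=1}^j\Big(1+\frac j{n-j+i}\Big)\le\exp\frac{j^2}{n-j}\le\exp\frac{u^2}{2(q-u)}.$$
The interval $(t,u]$ contains at least $\lfloor\sqrt q\rfloor\ge\sqrt n$ even integers. Add the probabilities of these values and of their negatives. ∎

### 4.1. Upper bound for $\|\hat f\|_\infty$

**Theorem 4.1.** *Inequality (1) holds for every $\kappa>0$.*

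*Proof* — Take $t=\sqrt{2q(\kappa+\log q)}$. The union bound and Lemma 4.1 give
$$P(\|\hat f\|_\infty\ge t)\le q\,P(|W_q|\ge t)\le2qe^{-t^2/(2q)}=2e^{-\kappa}.\qquad∎$$

### 4.2. Lower bound for $\|\hat f\|_\infty$

Given an integer $s\ge1$, put
$$\varphi(z)=\begin{cases}0&\text{if }|z|<2s,\\ 1/2&\text{if }|z|=2s,\\ 1&\text{if }|z|>2s,\end{cases}\qquad\text{and}\qquad Y_\chi=\varphi\big(\hat f(\chi)\big).$$

**Lemma 4.2.** *If $\chi\ne\xi$, then $\mathcal E(Y_\chi Y_\xi)\le\mathcal E(Y_\chi)\,\mathcal E(Y_\xi)$.*

*Proof* — List the values of $f\chi$ as $a_1,\dots,a_n$ on the set where $\chi=\xi$, and as $b_1,\dots,b_n$ on the set where $\chi=-\xi$. Let $I=\{i:a_i=b_i\}$ and $K=|I|$. Then
$$\hat f(\chi)=\sum_{i=1}^n(a_i+b_i)=2\sum_{i\in I}a_i,\qquad \hat f(\xi)=\sum_{i=1}^n(a_i-b_i)=2\sum_{i\notin I}a_i.$$
The $a_i$ and the products $a_ib_i$ are $2n$ independent uniform signs, so $I$ is independent of $(a_1,\dots,a_n)$. Given $I$, the two coefficients are therefore independent, with the laws of $2W_K$ and $2W_{n-K}$. Writing $h(k)=\mathcal E\big(\varphi(2W_k)\big)$, we obtain
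$$\operatorname{cov}(Y_\chi,Y_\xi)=\operatorname{cov}\big(h(K),h(n-K)\big).$$

Among the walks of length $k$ that visit $s$, as many end below $s$ as above it, by reflection after the first visit. Hence
$$h(k)=2P(W_k>s)+P(W_k=s)=P(\text{the walk visits }s\text{ by time }k),$$
and $h$ is nondecreasing. If $K'$ is an independent copy of $K$, it follows that
$$2\operatorname{cov}\big(h(K),h(n-K)\big)=\mathcal E\Big(\big(h(K)-h(K')\big)\big(h(n-K)-h(n-K')\big)\Big)\le0,$$
since the product inside the expectation is never positive. ∎

**Theorem 4.2.** *Let $0<\alpha<1$ and $0<\eta<1-\alpha^2$. There is a constant $B=B(\alpha,\eta)>0$ such that, for every $m$,*
$$P\Big(\|\hat f\|_\infty>\alpha\sqrt{2q\log q}\Big)>1-\frac B{q^\eta}.$$
*In particular, (2) holds.*

*Proof* — Let $0\le t<q-2$, let $2s$ be the even integer in $(t,t+2]$, and put $N=\sum_\chi Y_\chi$. By Lemma 4.2, and since $0\le Y_\chi\le1$,
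$$\operatorname{var}(N)\le\sum_\chi\mathcal E(Y_\chi^2)\le\mathcal E(N).$$
If $\|\hat f\|_\infty\le t$, then $N=0$. Chebyshev's inequality thus gives
$$P(\|\hat f\|_\infty\le t)\le\frac{\operatorname{var}(N)}{\mathcal E(N)^2}\le\frac1{\mathcal E(N)}\le\frac1{q\,P(|W_q|>t+2)}.\tag{3}$$

Now take $t=\alpha\sqrt{2q\log q}$ with $q$ large, and apply Lemma 4.1 to $t+2$. Here $u=t+2+2\sqrt q$ satisfies $u\sim t$ and $u=o(q)$, so $u^2/(2(q-u))\sim\alpha^2\log q$. The right side of (3) is therefore at most $q^{\alpha^2-1+o(1)}$. This is less than $q^{-\eta}$ for all $q\ge q_0$, where $q_0\ge1$ depends only on $\alpha$ and $\eta$. Take $B=q_0^\eta$, which makes the assertion trivial for $q<q_0$.

Finally, the coefficient in (2) is smaller than $\alpha\sqrt2$, so (2) follows. ∎

The next statement contains Corollaries 4.1 and 4.2 of [9], with the exact constant of [10] and [12].

**Corollary 4.1.** *For almost every $f\in\Omega$,*
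$$\lim_m\frac{\|\widehat{\pi_mf}\|_\infty}{2^{m/2}\sqrt m}=\sqrt{2\log2}.$$
*The expectation of this ratio has the same limit.*

*Proof* — Put $R_m=\|\widehat{\pi_mf}\|_\infty/\sqrt{2q\log q}$. For $\epsilon>0$ and $\alpha,\eta$ as above, Theorems 4.1 and 4.2 give
$$P(R_m^2\ge1+\epsilon)\le2q^{-\epsilon},\qquad P(R_m\le\alpha)\le Bq^{-\eta}.$$
Both bounds are summable in $m$. Apply the Borel–Cantelli lemma, and let $\epsilon\to0$ and $\alpha\to1$ along sequences. This shows that $R_m\to1$ almost surely.

Integrating the first bound over $\epsilon$ gives $\mathcal E(R_m)^2\le\mathcal E(R_m^2)\le1+2/\log q$. The second gives $\mathcal E(R_m)\ge\alpha(1-Bq^{-\eta})$. Hence $\mathcal E(R_m)\to1$. ∎

**Remark 4.1.** Lemma 4.2 becomes false if ties are counted in full. For $m=2$, each event $|\hat f(\chi)|\ge2$ has probability $5/8$, while two of them occur together with probability $1/2>(5/8)^2$.

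**Remark 4.2.** Inequality (3) is a converse to the union bound, so a sharper binomial estimate immediately locates $\|\hat f\|_\infty$ more precisely (compare [7]). By [5, Ch. VII, §6], if $x\to\infty$ and $x=o(q^{1/6})$, then
$$P(|W_q|>x\sqrt q)\sim\sqrt{2/\pi}\;x^{-1}e^{-x^2/2}.$$
Fix a real $y$ and let $t=\sqrt{q(2\log q-\log\log q+y)}$. Then $qP(|W_q|>t)$ and $qP(|W_q|>t+2)$ both tend to $e^{-y/2}/\sqrt\pi$. Consequently
$$\limsup_mP(\|\hat f\|_\infty>t)\le\frac{e^{-y/2}}{\sqrt\pi},\qquad\limsup_mP(\|\hat f\|_\infty\le t)\le\sqrt\pi\,e^{y/2}.$$
Thus $\|\hat f\|_\infty^2/q-2\log q+\log\log q$ is bounded in probability.

## 5. Study of $\|\hat f\|_4$

Put $\|\hat f\|_4^4=\frac1q\sum_\chi\hat f(\chi)^4$. The following proposition is proved in [9, §5], with 40 in place of 24. It is independent of §4 and needs only a routine orthogonality argument, for which we claim no novelty.

**Proposition 5.1.** *For $t>0$,*
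$$P\bigg(\Big|\frac{\|\hat f\|_4^4}{q^2}-3+\frac2q\Big|\ge t\bigg)\le\frac{24}{t^2q}.$$
*Consequently $\|\widehat{\pi_mf}\|_4/2^{m/2}\to3^{1/4}$ almost surely.*

*Proof* — By orthogonality of characters, $\|\hat f\|_4^4$ is the sum of $f(x_1)f(x_2)f(x_3)f(x_4)$ over the $q^3$ quadruples with $x_1+x_2+x_3+x_4=0$. Exactly $q(q-1)(q-2)$ of these have distinct entries, and they list each affine plane $A\subset V_m$ in its 24 orders. In the other quadruples the entries are equal in pairs, and the product is 1. So
$$\|\hat f\|_4^4=3q^2-2q+24\sum_A\prod_{x\in A}f(x).$$
The products on the right have mean zero and are orthonormal. The mean of $\|\hat f\|_4^4$ is therefore $3q^2-2q$, and its variance is $24q(q-1)(q-2)\le24q^3$. Chebyshev's inequality gives the first assertion, and the Borel–Cantelli lemma gives the second. ∎
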